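\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\from}{\colon}
\newcommand{\emb}{\rightarrowtail}
\newcommand{\cov}{\twoheadrightarrow}
\newcommand{\toby}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\im}{im}
\newcommand{\ei}[1]{\im^\infty(#1)}
\newcommand{\axI}{\textbf{I}}
\newcommand{\axII}{\textbf{II}}
\newcommand{\axIII}{\textbf{III}}
\newcommand{\axIs}{\textbf{I}${}^*$}
\newcommand{\axIIs}{\textbf{II}${}^*$}
\newcommand{\axIIIs}{\textbf{III}${}^*$}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
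\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}

\title{The eventual image beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
An endomorphism has eventual image duality if its two universal
automorphisms, one a limit and the other a colimit, coincide. Leinster
proved that this always happens in the presence of a factorization system
satisfying two Dedekind finiteness axioms and four continuity axioms. Our
main theorem replaces the Dedekind finiteness axioms by a condition that is
necessary as well as sufficient. It also shows that all four continuity
axioms can be discarded for classes of algebras, or of objects of a locally
finitely presentable category, that are closed under subobjects and
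quotients. They cannot be discarded in general: duality fails in an abelian
category satisfying five of the six axioms. A further theorem shows that
the original six axioms give duality for actions not only of $\N$, but of
every countable reversible monoid.
\end{abstract}

\tableofcontents

\section{Introduction}

Iterating an endomorphism $f$ of an object $X$ produces a diagram
\begin{equation}
\label{eq:seq}
\cdots \toby{f} X \toby{f} X \toby{f} X \toby{f} \cdots.
\end{equation}
Its limit and colimit, when they exist, are the two universal ways of making
$f$ invertible. If the canonical map between them is an isomorphism then $f$
is said to have \emph{eventual image duality}. This is so for all
endomorphisms of finite sets, finite-dimensional vector spaces and compact
metric spaces.

Leinster explained these examples by proving that every category with a
factorization system of \emph{finite type} has eventual image duality
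(\cite{Lein}, Theorem~4.9). Call the maps in the left class coverings and
those in the right class embeddings. His six axioms fall into two groups.
The Dedekind finiteness axioms say that an endomorphism is invertible if it
is an embedding or a covering. The continuity axioms say that sequences of
embeddings have limits, that these limits preserve coverings, and dually.
We ask what each group contributes.

After recalling the definitions (Section~\ref{sec:defns}), we prove the main
theorem (Section~\ref{sec:main}). It states that under the continuity axioms
alone, a category has eventual image duality \emph{if and only if} those
endomorphisms that are embeddings or coverings have it. Automorphisms have
duality trivially, so Leinster's theorem is a special case.

The same theorem gives the same equivalence, with no continuity axioms at
all, for any class of objects of a locally finitely presentable category
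that is closed under subobjects and quotients. In that setting, two of the
six axioms are enough. For instance, if all subquotients of a module are
Hopfian and co-Hopfian, then every endomorphism of it is the direct sum of
an automorphism and a locally nilpotent map. Neither a chain condition nor
finite generation is needed.

One would like Dedekind finiteness to be enough whenever the relevant limits
and colimits exist. This is false, even for a class of objects of a
Grothendieck category closed under subobjects and quotients
(Section~\ref{sec:counter}).

The continuity axioms also have stronger consequences than were known. An
endomorphism is an action of the monoid $\N$, and we show that in a category
of finite type, duality holds for actions of every countable monoid in which
any two principal right ideals meet and any two principal left ideals meet
(Section~\ref{sec:monoids}). Finally, Section~\ref{sec:other} gives examples
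covered by the main theorem but not by Leinster's. One of them is not even a
full subcategory of any category of finite type.

In summary:
\begin{enumerate}
\item
the Dedekind finiteness axioms can be replaced by an exact condition
(Theorem~\ref{thm:main});
\item
the continuity axioms can be deleted in the locally finitely presentable
setting and its dual (Theorem~\ref{thm:main} again);
\item
they cannot be deleted in the locally presentable setting
(Theorem~\ref{thm:counter});
\item
$\N$ can be replaced by any countable reversible monoid, and by any
reversible monoid at all if the axioms hold for transfinite chains
(Theorem~\ref{thm:monoid}).
\end{enumerate}

\paragraph*{Related and further work}

Leinster also proved duality for Cauchy-complete categories with finite
hom-sets (\cite{Lein}, Theorem~9.5). Cockett, Lemay and Srinivasan proved it,
more generally, for any endomorphism with a Drazin inverse whose associated
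idempotent splits (\cite{CLS}, Section~5.6). Their result needs no
factorization system, but it applies only when the images of the powers of
$f$ stabilize after finitely many steps. We make no such assumption.

The device of dividing by the eventual kernel, applying co-Hopficity and then
using finite generation is familiar from the study of finitely generated
modules, as in Armendariz, Fisher and Snider~\cite{AFS}. Madanshekaf and
Farsad use it for finitely generated monoid acts (\cite{MaFa}, Section~5). We
use a categorical form of it as a local step, on objects that need not be
finitely generated. The subquotient appearing in
Proposition~\ref{propn:cts} is a relative of the Leray reduction of Conley
index theory~\cite{Mroz}.

Kan extensions along the group completion of a monoid have been studied by
Erdal~\cite{Erda} and by Dikranjan, Giordano Bruno and Virili~\cite{DGV}. The
importance of reversibility for distance-decreasing actions on compact spaces
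is classical (see~\cite{Lau}), as is the use of an idempotent in a
compactification of the monoid to split off the invertible part of an
action~\cite{dLG}. What Section~\ref{sec:monoids} adds is a proof of the
limit-colimit coincidence from the finite type axioms alone, with no topology
on the hom-sets.

Reversibility is exactly the right condition for finite monoids, but it is
not necessary for all infinite ones (Examples~\ref{egs:sharp}). We do not
know a description of all the monoids for which duality holds in every
category of finite type.

\section{Definitions}
\label{sec:defns}

Let $f$ be an endomorphism of an object $X$ of a category $\C$. A
\demph{cone} on $f$ is a family $(x_n \from W \to X)_{n \in \Z}$ with $fx_n =
x_{n+1}$, and a \demph{cocone} is a family $(y_n \from X \to W)_{n \in \Z}$
with $y_{n+1}f = y_n$. A map $u \from (X, f) \to (Y, g)$ is
\demph{equivariant} if $uf = gu$.

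\begin{defn}[\cite{Lein}]
The endomorphism $f$ \demph{has eventual image duality} if~\eqref{eq:seq} has
a limit and a colimit, and the composite $\pi_f\iota_f$ of the $0$th
projection $\iota_f$ and the $0$th coprojection $\pi_f$ is invertible. The
category $\C$ has eventual image duality if all its endomorphisms do.
\end{defn}

We then identify the limit with the colimit and call it $\ei{f}$, so that
$\pi_f\iota_f = 1$. It carries an automorphism $\tilde{f}$ making $\iota_f$
and $\pi_f$ equivariant. Every equivariant map from an automorphism to $f$
factors through $\iota_f$, and every equivariant map from $f$ to an
automorphism factors through $\pi_f$ (\cite{Lein}, Proposition~2.7).

An equivariant map $u \from (X, f) \to (Y, g)$ turns cones on $f$ into cones
on $g$. Call it a \demph{limit equivalence} if this process is bijective for
each vertex $W$, and define \demph{colimit equivalence} dually. The following
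is immediate.

\begin{lemma}
\label{lemma:reduce}
Let $(A, a) \toby{j} (X, f) \toby{k} (B, b)$ be a limit equivalence followed
by a colimit equivalence, and suppose that $a$ and $b$ have eventual image
duality. Then~\eqref{eq:seq} has limit $\ei{a}$ and colimit $\ei{b}$, and the
canonical map between them is $\theta = \pi_b k j \iota_a$. \qed
\end{lemma}

Factorization systems are meant in the sense of Freyd and Kelly
(\cite{FrKe}, Section~2). Each map $f$ is a \demph{covering} $\cov$ followed
by an \demph{embedding} $\emb$, through an object $\im(f)$. We use the
following standard facts and their duals without comment.
\begin{itemize}
\item
A map in both classes is invertible.
\item
If $gf$ and $g$ are embeddings then so is $f$.
\item
Image is a functor on the arrow category. We write a map of arrows as a pair,
with the map of domains first.
\item
Embeddings are closed under limits in the arrow category. In particular, the
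projections from the limit of a chain of embeddings are embeddings.
\end{itemize}
The system is \demph{proper} if embeddings are monic and coverings are epic.
In that case, $f$ is an embedding whenever $gf$ is, so split monics are
embeddings; and dually.

Leinster's axioms are the following three and their duals \axIs, \axIIs,
\axIIIs.
\begin{itemize}
\item[\axI]
Any embedding of an object into itself is invertible.
\item[\axII]
Any sequence $\cdots \emb X_1 \emb X_0$ has a limit.
\item[\axIII]
Any map between two such sequences whose components are coverings induces a
covering on limits.
\end{itemize}
A system satisfying all six is of \demph{finite type}.

\begin{defn}
\label{defn:classes}
A factorization system on $\C$ is:
\begin{enumerate}
\item
\demph{continuous} if it satisfies \axII, \axIII, \axIIs\ and \axIIIs;
\item
\demph{finitary} if it arises as follows. There is a locally finitely
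presentable category $\K$ with a proper factorization system whose embeddings
are closed under sequential colimits in the arrow category; $\C$ is a full
subcategory of $\K$ closed under domains of embeddings and codomains of
coverings; and the system on $\C$ is the restriction of that on $\K$;
\item
\demph{cofinitary} if the dual system on $\C^{\op}$ is finitary.
\end{enumerate}
\end{defn}

\begin{examples}
In any locally finitely presentable category, the strong epics and the monics
form a system of the kind required in~(ii) (\cite{AdRo}, Chapter~1). So every
class of objects closed under subobjects and strong quotients is finitary.
This includes all classes of modules, groups or rings that are closed under
subalgebras and homomorphic images. For relational structures, one can also
take the surjections and the embeddings of induced substructures. Any class
of profinite groups, or of compact abelian groups, that is closed under
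closed subgroups and continuous Hausdorff images is cofinitary.
\end{examples}

\section{Factorization systems and the main theorem}
\label{sec:main}

In both the continuous and the finitary case, we find a subobject $A$ of $X$
on which $f$ is a covering and a quotient $B$ on which $f$ is an embedding,
and apply Lemma~\ref{lemma:reduce}. The two cases need different arguments to
show that $\theta$ is invertible. In the first, the system need not be
proper.

\begin{propn}
\label{propn:cts}
Let $f \from X \to X$ be an endomorphism in a category with a continuous
factorization system. Put
\[
A = \lim \bigl(\cdots \emb \im(f^2) \emb \im(f) \emb X\bigr),
\quad
B = \operatorname{colim} \bigl(X \cov \im(f) \cov \im(f^2) \cov \cdots\bigr).
\]
Then $f$ induces a covering $a \from A \to A$ and an embedding $b \from B \to
B$. If $a$ and $b$ have eventual image duality, then so does $f$.
\end{propn}

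\begin{proof}
Write $X_n = \im(f^n)$, with $X_0 = X$. The maps of arrows
\[
(f, 1) \from f^{n+1} \to f^n, \qquad
(1, f) \from f^n \to f^{n+1}, \qquad
(f, f) \from f^n \to f^n
\]
induce an embedding $u_n \from X_{n+1} \to X_n$, a covering $v_n \from X_n
\to X_{n+1}$ and an endomorphism $f_n$ of $X_n$. By functoriality,
\[
u_n v_n = f_n, \qquad v_n u_n = f_{n+1},
\]
and so $u_n$ and $v_n$ are equivariant.

Let $j_n \from A \emb X_n$ be the projections, and define $a$ by $j_n a = f_n
j_n$. Then
\begin{equation}
\label{eq:ladder}
j_{n+1} a = v_n u_n j_{n+1} = v_n j_n.
\end{equation}
So $a$ is the map on limits induced by the coverings $v_n$, and is a covering
by~\axIII.

The map $f_n$ acts on the cones on $f_n$ by shifting indices, which is
bijective. Hence $u_n v_n$ and $v_n u_n$ are limit equivalences, and
therefore so is $u_n$. A cone on $a$ amounts to a family of cones on the maps
$f_n$ compatible with the maps $u_n$. It follows that $j_0$ is a limit
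equivalence. Dually, we obtain an embedding $b$ of $B$, and the coprojection
$k_0 \from X \cov B$ is a colimit equivalence.

Since $a$ is a covering, the sequence $A \toby{a} A \toby{a} \cdots$ has a
colimit $A'$, whose $0$th coprojection $c$ is a covering.
By~\eqref{eq:ladder}, the embeddings $j_n$ define a map from this sequence to
the sequence $X_0 \cov X_1 \cov \cdots$. So by~\axIIIs, there is an embedding
$m \from A' \to B$ with $mc = k_0 j_0$. Dually, $\cdots \toby{b} B \toby{b}
B$ has a limit $B'$, whose $0$th projection $m'$ is an embedding, and there
is a covering $c' \from A \to B'$ with $m'c' = k_0 j_0$. By uniqueness of
factorizations, there is an isomorphism $\phi \from A' \to B'$ with
\[
k_0 j_0 = m' \phi c.
\]

Now suppose that $a$ and $b$ have eventual image duality. The colimit of a
two-sided sequence is that of its right half, and the limit is that of its
left half. So we may take $c = \pi_a$ and $m' = \iota_b$. The map $\theta$ of
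Lemma~\ref{lemma:reduce} is then $\pi_b \iota_b \phi \pi_a \iota_a = \phi$,
which is invertible.
\end{proof}

We turn to the finitary case. Let $\K$ be as in
Definition~\ref{defn:classes}(ii). By a subobject of an object of $\K$ we
mean an isomorphism class of embeddings into it. The subobjects form a
complete lattice, joins being images of coproducts. For any map $u$, the
direct image $Z \mapsto uZ$ preserves joins. We write $x \in Z$ to mean that
the map $x$ factors through $Z$, or equivalently that $\im(x) \leq Z$. The
finitely presentable objects form a strong generator, so to prove $Z \leq Z'$
it is enough to show that each $x \in Z$ with finitely presentable domain
satisfies $x \in Z'$.

Given $f \from X \to X$ in $\K$, let $M$ be the colimit in $\K$ of $X
\toby{f} X \toby{f} \cdots$, with coprojections $c = c_0, c_1, \ldots$. Then
$f$ induces an automorphism $\mu$ of $M$, with $\mu c = cf$ and $c_n =
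\mu^{-n}c$.

\begin{lemma}
\label{lemma:compact}
Let $Y$ be a subobject of $X$, and let $y \from P \to X$ with $P$ finitely
presentable. If $\mu^{-1}cy \in cY$ then $f^n y \in f^{n+1}Y$ for some $n
\geq 0$.
\end{lemma}

\begin{proof}
The sequence $Y \cov fY \cov f^2Y \cov \cdots$ maps by embeddings into the
sequence defining $M$. If $N$ is its colimit, then $Y \to N$ is a covering
and $N \to M$ is an embedding, so $N = cY$. Since $P$ is finitely
presentable, $c_1 y = \mu^{-1}cy$ factors through some coprojection $f^m Y
\to N$ with $m \geq 1$. That is, there is a map $z \from P \to X$ with $z \in
f^m Y$ and
\[
c_m z = c_1 y = c_m f^{m-1}y.
\]
By finite presentability again, $f^r z = f^{r+m-1}y$ for some $r$. Take $n =
r + m - 1$.
\end{proof}

\begin{propn}
\label{propn:fin}
Let $\C$ be a category with a finitary factorization system. Suppose that
every endomorphism in $\C$ that is an embedding or a covering has eventual
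image duality in $\C$. Then so does every endomorphism in $\C$.
\end{propn}

\begin{proof}
Let $f \from X \to X$ in $\C$, and keep the notation above.

Let $j \from A \emb X$ be the join of all subobjects $Z$ with $Z \leq fZ$.
Then $A \leq fA$. Hence $fA \leq f(fA)$, giving $fA \leq A$. So $fA = A$, and
$f$ restricts to a covering $a \from A \to A$. For any cone $(x_n)$ on $f$ in
$\K$, the subobject $Z = \bigvee_{n \in \Z} \im(x_n)$ satisfies $fZ = Z$, so
each $x_n$ factors through the monic $j$. Thus, $j$ is a limit equivalence.

Factorize $c$ as a covering $k \from X \to B$ followed by an embedding $m
\from B \to M$. Since $\mu B = cfX \leq B$, the automorphism $\mu$ restricts
to an embedding $b \from B \to B$. Each component of any cocone on $f$ in
$\K$ factors through $c$, and hence through the epic $k$. Thus, $k$ is a
colimit equivalence.

Both $A$ and $B$ belong to $\C$, so $a$ and $b$ have eventual image duality.
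By Lemma~\ref{lemma:reduce}, it remains to prove that $\theta = \pi_b k j
\iota_a$ is invertible. The universal properties of $\iota_b$ and $\pi_a$
give
\begin{equation}
\label{eq:theta}
kj\iota_a = \iota_b \theta, \qquad \pi_b kj = \theta\pi_a.
\end{equation}

First we show that $\theta$ is an embedding. The map $j\iota_a$ is an
equivariant embedding of an automorphism into $(X, f)$. Passing to sequential
colimits in $\K$ shows that $cj\iota_a$ is an embedding. This map is
$m\iota_b\theta$, so $\theta$ is an embedding.

Next, let $J$ be the subobject $m\iota_b \from \ei{b} \emb M$, which
satisfies $\mu J = J$. We claim that
\begin{equation}
\label{eq:claim}
J \leq cA.
\end{equation}
Let $z \from P \to M$ with $P$ finitely presentable and $z \in J$. Then $z =
\mu^{-r}cy$ for some $r \geq 0$ and $y \from P \to X$. Put
\[
Y = \bigvee_{n \geq 0} \im(f^n y),
\qquad\text{so that}\qquad
cY = \bigvee_{n \geq 0} \im(\mu^{n+r}z).
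\]
Then $\mu(cY) \leq cY \leq J$. So $cY$ belongs to $\C$, and $\mu$ restricts
to an embedding $g$ of $cY$ into itself. By hypothesis, $g$ has eventual
image duality. The inclusion $cY \emb J$ is an equivariant map in $\C$ to an
automorphism, so it factors through $\pi_g$. Hence $\pi_g$ is monic as well
as split epic. It is therefore invertible, and so is $g$.

It follows that $\mu^{-1}cy \in cY$. By Lemma~\ref{lemma:compact}, $f^n y \in
f^{n+1}Y$ for some $n$. Then
\[
f^n Y = \im(f^n y) \vee f^{n+1}Y = f(f^n Y),
\]
so $f^n Y \leq A$. Since $\mu(cA) = cfA = cA$, we conclude that $z =
\mu^{-r-n}cf^n y \in cA$. This proves~\eqref{eq:claim}.

Since $m$ is monic, \eqref{eq:claim} says that $\iota_b$ factors through
$\im(kj)$. So the restriction of $\pi_b$ to $\im(kj)$ is split epic, and
hence $\pi_b kj$ is a covering. By~\eqref{eq:theta}, $\theta$ is a covering.
Being also an embedding, it is invertible.
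\end{proof}

The two propositions give the main theorem.

\begin{thm}
\label{thm:main}
Let $\C$ be a category with a factorization system that is continuous,
finitary or cofinitary. The following are equivalent:
\begin{enumerate}
\item
$\C$ has eventual image duality;
\item
every endomorphism in $\C$ that is an embedding or a covering has eventual
image duality.
\end{enumerate}
In particular, axioms \axI\ and \axIs\ imply that $\C$ has eventual image
duality.
\end{thm}

\begin{proof}
Trivially (i) implies~(ii). The converse is Proposition~\ref{propn:cts} in
the continuous case and Proposition~\ref{propn:fin} in the finitary case.
Both conditions are self-dual, which gives the cofinitary case. The last
sentence holds because automorphisms have eventual image duality.
\end{proof}

Under \axI\ and \axIs, the maps $a$ and $b$ in either proof are
automorphisms, so $\ei{f} \cong A \cong B$. In the continuous case, this
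recovers the two constructions of the eventual image in Theorem~4.9
of~\cite{Lein}. In the finitary case, $j$ and $k$ were shown to be limit and
colimit equivalences in all of $\K$, and we obtain the following.

\begin{cor}
\label{cor:ambient}
Let $\C \subseteq \K$ be finitary and satisfy \axI\ and \axIs. Then every
endomorphism $f \from X \to X$ in $\C$ has eventual image duality in $\K$,
and $\ei{f}$ is the largest subobject $A$ of $X$ such that $A \leq fA$. \qed
\end{cor}

This is the analogue of the terminal coalgebra description (\cite{Lein},
Theorem~5.4). We do not claim that $A = \bigcap_n \im(f^n)$ in the finitary
case. For algebras, there is a converse.

\begin{cor}
Let $\C$ be a class of algebras for a finitary signature, closed under
subalgebras and homomorphic images. The following are equivalent:
\begin{enumerate}
\item
every injective or surjective endomorphism of a member of $\C$ is bijective;
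\item
every endomorphism of a member of $\C$ has eventual image duality as a map of
sets.
\end{enumerate}
If $\C$ is a class of modules with these properties, then for each
endomorphism $f$ of each $X \in \C$, we have $X = A \oplus \bigcup_n
\ker(f^n)$ for a submodule $A$ on which $f$ restricts to an automorphism.
\end{cor}

\begin{proof}
The forgetful functor from algebras to sets preserves limits and filtered
colimits, so (i) implies~(ii) by Corollary~\ref{cor:ambient}. Now
assume~(ii). If $f$ is injective then so is the split epic $\pi_f$. If $f$ is
surjective then every element has an infinite backward orbit, so the split
monic $\iota_f$ is surjective. In either case, $f$ is conjugate to
$\tilde{f}$ and hence bijective. For modules, $X = \im(\iota_f) \oplus
\ker(\pi_f)$ and $\ker(\pi_f) = \bigcup_n \ker(f^n)$.
\end{proof}

\section{Dedekind finiteness is not enough}
\label{sec:counter}

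It is natural to hope that Theorem~\ref{thm:main} holds for every
factorization system with enough limits and colimits. Here we show that it
does not.

\begin{thm}
\label{thm:counter}
There is a Grothendieck abelian category $\K$ with a full abelian subcategory
$\C$, closed under subobjects and quotients, such that the epics and monics
of $\C$ satisfy \axI, \axIs, \axII, \axIIs\ and \axIIIs, but $\C$ does not
have eventual image duality.
\end{thm}

\begin{proof}
Put $R = \Q[t]$ and $K = \Q(t)$. For a sequence $T = (T_n)_{n \geq 1}$ of
$R$-modules, write
\[
\Phi(T) = \prod_n T_n \Big/ \bigoplus_n T_n.
\]
The functor $\Phi$ is exact. Let $\K$ be the comma category whose objects are
triples $(T, V, \phi)$, where $V$ is a $K$-vector space and $\phi \from V \to
\Phi(T)$ is $R$-linear. A map consists of $R$-linear maps $T_n \to T'_n$ and
a $K$-linear map $V \to V'$, compatible with $\phi$ and $\phi'$.

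Since $\Phi$ is exact and restriction of scalars from $K$ to $R$ preserves
limits and colimits, finite limits and all colimits in $\K$ are computed
componentwise. So $\K$ is abelian, cocomplete, and has exact filtered
colimits. Each object is the union of subobjects whose components are all
countable. This is clear for elements of the modules $T_n$. For $v \in V$,
choose a sequence representing $\phi(w)$ for each of the countably many $w
\in Kv$, and take $Kv$ together with the submodules generated by the entries
of these sequences. Hence $\K$ has a set of generators and is a Grothendieck
category. In particular, it is complete.

Let $\C$ consist of the triples in which each $T_n$ is finite-dimensional
over $\Q$ and $V$ is finite-dimensional over $K$. It is closed under
subobjects, quotients and finite sums. Axioms \axI\ and \axIs\ hold by
counting dimensions in each component. The limit in $\K$ of a sequence of
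monics is a subobject of its $0$th term, and dually, which gives \axII\ and
\axIIs. Exactness of filtered colimits gives~\axIIIs.

Now define $X = (T, K, \phi) \in \C$ by
\[
T_n = R/t^{2n}R,
\qquad
\phi(r) = \bigl[(t^n r \bmod t^{2n})_n\bigr].
\]
The $n$th entry is defined once $n$ is large enough that $t^n r$ has no pole
at $0$, and the earlier entries are irrelevant. If $r \neq 0$ then the $n$th
entry is nonzero for all large $n$. So $\phi$ is injective.

Let $f \from X \to X$ be multiplication by $t$, and let $(x_m \from W \to X)$
be a cone on $f$. Since $x_m = f^{2n}x_{m-2n}$, the component of $x_m$ with
codomain $T_n$ is zero, for every $n$. So the component with codomain $K$
becomes zero on composing with $\phi$, and is therefore zero too. Hence the
limit of~\eqref{eq:seq} is $0$. On the other hand, the identity on $K$
defines a nonzero equivariant map $X \to (0, K, 0)$, and multiplication by
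$t$ is an automorphism of $(0, K, 0)$. If $f$ had eventual image duality,
this map would factor through $\ei{f} = 0$.
\end{proof}

So axiom \axIII\ cannot be omitted from either Leinster's theorem or the
continuous case of Theorem~\ref{thm:main}. Taking opposites, neither can
\axIIIs. Moreover, Grothendieck categories are locally presentable, so the
word `finitely' cannot be omitted from Definition~\ref{defn:classes}(ii).

\section{Reversible monoids}
\label{sec:monoids}

Let $S$ be a monoid with group completion $G$. We use the same symbol for an
element of $S$ and its image in $G$. An \demph{action} of $S$ on $X \in \C$
is a homomorphism $S \to \C(X, X)$. It is \demph{invertible} if $S$ acts by
automorphisms, in which case it extends uniquely to $G$.

The role of~\eqref{eq:seq} is played by the connected diagram with a copy of
$X$ for each $g \in G$ and, for each $s \in S$, the map $s$ from the $g$th
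copy to the $sg$th. Its cones and cocones are the families
\[
(x_g \from W \to X)_{g \in G} \text{ with } sx_g = x_{sg},
\qquad
(y_g \from X \to W)_{g \in G} \text{ with } y_{sg}s = y_g.
\]

\begin{defn}
The action \demph{has eventual image duality} if this diagram has a limit and
a colimit, and the canonical map between them is invertible.
\end{defn}

For $S = \N$, this is the earlier definition. The limit and colimit are the
pointwise right and left Kan extensions along $S \to G$. So if all actions of
$S$ have duality, the inclusion of $G$-actions into $S$-actions has a
simultaneous left and right adjoint. Replacing $\C$ by $\C^{\op}$, $S$ by
$S^{\op}$ and $g$ by $g^{-1}$ interchanges cones and cocones, so we may argue
by duality.

\begin{lemma}
\label{lemma:recog}
An action of $S$ on $X$ has eventual image duality if and only if there are
maps $L \toby{j} X \toby{k} M$ such that:
\begin{enumerate}
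\item
$kj$ is invertible;
\item
for each $s \in S$, there are automorphisms $\hat{s}$ of $L$ and $\check{s}$
of $M$ with $sj = j\hat{s}$ and $ks = \check{s}k$;
\item
$x_1$ factors through $j$ for every cone $(x_g)$, and $y_1$ factors through
$k$ for every cocone $(y_g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given duality, take the limit and colimit, with $j = \mathrm{pr}_1$ and $k =
\mathrm{copr}_1$. Define $\hat{s}$ and $\check{s}$ by $\mathrm{pr}_g \hat{s}
= \mathrm{pr}_{gs}$ and $\check{s}\,\mathrm{copr}_g =
\mathrm{copr}_{gs^{-1}}$.

Conversely, we may assume that $L = M$ and $kj = 1$. Then $\hat{s} = ksj =
\check{s}$. As $j$ is monic, these maps form an action of $S$ on $L$, which
extends to $G$. Let $(x_g)$ be a cone. For each $h \in G$, the family
$(x_{gh})_g$ is also a cone, so $x_h = jkx_h$ by~(iii). Also, $kx_{sg} =
\hat{s}kx_g$, and $S$ generates $G$ as a group, so $kx_g = \hat{g}kx_1$.
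Hence $x_g = j\hat{g}(kx_1)$ for all $g$. Since $j$ is monic, this shows that
$(j\hat{g})_g$ is a limit cone. Dually, $(\hat{g}^{-1}k)_g$ is a colimit
cocone, and the canonical map is $kj = 1$.
\end{proof}

Note that an equivariant map $x$ from an invertible action to $X$ gives a
cone $(xg)_g$, and so factors through $j$; and dually.

A monoid $S$ is \demph{reversible} if $aS \cap bS$ and $Sa \cap Sb$ are
nonempty for all $a, b \in S$. Examples are commutative monoids, inverse
monoids, positive braid monoids, and cancellative monoids with no free
submonoid on two generators.

For the next two lemmas, let $S$ be a countable reversible monoid acting on
an object $X$ of a category with a continuous factorization system. Given a
sequence $\xi = (t_1, t_2, \ldots)$ in $S$, put $s_n = t_1 \cdots t_n$, with
$s_0 = 1$. The maps of arrows $(t_{n+1}, 1) \from s_{n+1} \to s_n$ induce a
sequence
\[
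\cdots \emb \im(s_2) \emb \im(s_1) \emb X.
\]
Write $j_\xi \from L_\xi \emb X$ for the $0$th projection from its limit.

Call $\xi$ \demph{exhaustive} if for all $m \geq 0$ and $c \in S$, there
exists $m' > m$ with $t_{m+1} \cdots t_{m'} \in cS$. Exhaustive sequences
exist. Indeed, list all the pairs $(m, c)$ as $(m_n, c_n)_{n \geq 0}$ with
$m_n \leq n$, allowing repetitions, and use reversibility to choose $t_{n+1}$
so that $t_{m_n + 1} \cdots t_n t_{n+1} \in c_n S$. If $\xi$ is exhaustive
then so is $a\xi = (a, t_1, t_2, \ldots)$ for each $a \in S$: given $c$,
choose $d$ with $ad \in cS$, and then $m'$ with $t_1 \cdots t_{m'} \in dS$.

\begin{lemma}
\label{lemma:compare}
If $\xi$ is exhaustive and $\xi'$ is any sequence, then there is an embedding
$w \from L_\xi \to L_{\xi'}$ with $j_{\xi'}w = j_\xi$.
\end{lemma}

\begin{proof}
Write $t'_n$ and $s'_n$ for the terms and partial products of $\xi'$. We
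construct integers $0 = m_0 < m_1 < \cdots$ and elements $1 = d_0, d_1,
\ldots$ of $S$ such that
\begin{equation}
\label{eq:interleave}
d_n t_{m_n + 1} \cdots t_{m_{n+1}} = t'_{n+1} d_{n+1}.
\end{equation}
Given $m_n$ and $d_n$, choose $c, d \in S$ with $d_n c = t'_{n+1}d$. Then
choose $m_{n+1} > m_n$ and $c' \in S$ with $t_{m_n + 1} \cdots t_{m_{n+1}} =
cc'$, and put $d_{n+1} = dc'$.

By induction, $s_{m_n} = s'_n d_n$. So we have maps of arrows $(d_n, 1) \from
s_{m_n} \to s'_n$, which commute with the transition maps
by~\eqref{eq:interleave}. Taking images and then limits gives $w$ with
$j_{\xi'}w = j_\xi$. It is an embedding because $j_\xi$ and $j_{\xi'}$ are.
\end{proof}

\begin{lemma}
\label{lemma:lift}
Let $\xi$ be exhaustive, and suppose that the factorization system is proper
or satisfies \axI. Then for each $a \in S$, there is a covering $\hat{a}
\from L_\xi \to L_\xi$ with $j_\xi\hat{a} = aj_\xi$. Moreover, $x_1$ factors
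through $j_\xi$ for every cone $(x_g)$.
\end{lemma}

\begin{proof}
The maps of arrows $(1, a) \from s_n \to as_n$ induce compatible coverings
$\im(s_n) \cov \im(as_n)$. By~\axIII, these give a covering $v \from L_\xi
\to L_{a\xi}$ with $j_{a\xi}v = aj_\xi$. Lemma~\ref{lemma:compare} gives
embeddings $w \from L_{a\xi} \to L_\xi$ and $w' \from L_\xi \to L_{a\xi}$
over $X$. The composites $ww'$ and $w'w$ are identities if the system is
proper, and invertible if it satisfies~\axI. So $w$ is invertible, and we
take $\hat{a} = wv$.

For a cone $(x_g)$, we have $t_{n+1}x_{s_{n+1}^{-1}} = x_{s_n^{-1}}$. Hence
the composites of $x_{s_n^{-1}}$ with $X \cov \im(s_n)$ form a cone on the
sequence defining $L_\xi$. Its $0$th component is $x_1$.
\end{proof}

\begin{thm}
\label{thm:monoid}
In a category with a factorization system of finite type, every action of a
countable reversible monoid has eventual image duality.

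More generally, let $\kappa$ be an infinite cardinal, and suppose that \axII,
\axIII, \axIIs\ and \axIIIs\ hold for chains indexed by any limit ordinal
$\leq \kappa$. Then the same is true for every reversible monoid of
cardinality $\leq \kappa$.
\end{thm}

\begin{proof}
Let $S$ act on $X$, and first suppose that $S$ is countable. Take an
exhaustive sequence $\xi$, and write $j \from L \emb X$ for $j_\xi$. Construct
$k \from X \cov M$ dually. By Lemma~\ref{lemma:lift} and its dual, together
with \axIs\ and \axI, conditions (ii) and~(iii) of Lemma~\ref{lemma:recog}
hold.

For each $n$, the map $ks_n$ is $k$ followed by an automorphism of $M$, and
so is a covering. Hence the composite $\im(s_n) \emb X \cov M$ is a covering.
These composites form a map to the constant sequence at $M$, so $kj$ is a
covering by~\axIII. Dually, $kj$ is an embedding. It is therefore invertible,
and Lemma~\ref{lemma:recog} applies.

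For the general case, we use induction on the cardinality $\lambda \leq
\kappa$ of $S$, which we may assume to be uncountable. Choose witnesses to
reversibility for each pair of elements, and well-order $S$ in type
$\lambda$. Let $S_\alpha$ be the smallest submonoid containing the first
$\alpha$ elements and closed under taking witnesses. Then $(S_\alpha)_{\alpha
< \lambda}$ is an increasing chain of reversible submonoids of cardinality
$< \lambda$, with union $S$. By induction, there are maps
\[
I_\alpha \toby{i_\alpha} X \toby{p_\alpha} I_\alpha,
\qquad p_\alpha i_\alpha = 1,
\]
as in Lemma~\ref{lemma:recog} for $S_\alpha$.

Let $\alpha \leq \beta$. Since $S_\alpha$ acts invertibly on $I_\beta$, we
have $i_\beta = i_\alpha p_\alpha i_\beta$ and $p_\beta = p_\beta i_\alpha
p_\alpha$. So the maps
\[
u_{\alpha\beta} = p_\alpha i_\beta \from I_\beta \to I_\alpha,
\qquad
v_{\beta\alpha} = p_\beta i_\alpha \from I_\alpha \to I_\beta
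\]
form two chains, with $v_{\beta\alpha}u_{\alpha\beta} = 1$. Under \axI\ and
\axIs, split monics are embeddings and split epics are coverings
(\cite{Lein}, Lemma~4.6). So the first chain has a limit $(j_\alpha \from L
\emb I_\alpha)$ and the second has a colimit $(k_\alpha \from I_\alpha \cov
M)$. Put $j = i_\alpha j_\alpha$ and $k = k_\alpha p_\alpha$, which are
independent of $\alpha$.

We have $k_\alpha u_{\alpha\beta} = k_\beta v_{\beta\alpha}u_{\alpha\beta} =
k_\beta$. So the coverings $k_\alpha$ form a map to the constant chain at
$M$, and $kj = k_\alpha j_\alpha$ is a covering by~\axIII. Dually, it is an
embedding. This is condition~(i) of Lemma~\ref{lemma:recog}. Each $s \in S$
acts invertibly on $I_\alpha$ for all large $\alpha$, compatibly with both
chains, which gives~(ii). Finally, a cone $(x_g)$ for $S$ restricts to a cone
for each $S_\alpha$, so $x_1 = i_\alpha p_\alpha x_1$. The maps $p_\alpha
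x_1$ therefore form a cone on the first chain, and $x_1$ factors through $j$.
Together with its dual, this gives~(iii).
\end{proof}

\begin{example}
Finite sets, finite-dimensional vector spaces and compact metric spaces
satisfy the axioms for chains of every length. In the first two cases, all
such chains stabilize. In the third, the embeddings are the isometries and
the coverings are the distance-decreasing surjections. The limit of a chain
of embeddings is its intersection, and \axIII\ holds because a chain of
nonempty compact fibres has nonempty intersection. The colimit of a chain of
coverings out of $X_0$ is the metric quotient of $X_0$ by the infimum of the
induced pseudometrics, and \axIIIs\ follows. So in all three categories,
every action of every reversible monoid has eventual image duality.
\end{example}

For proper systems, the exact criterion of Theorem~\ref{thm:main} extends to
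monoids too.

\begin{propn}
Let $S$ be a countable reversible monoid, and let $\C$ have a proper
continuous factorization system. Then all actions of $S$ in $\C$ have
eventual image duality if and only if all actions by embeddings and all
actions by coverings do.
\end{propn}

\begin{proof}
Assume the second condition, and let $S$ act on $X$. Write $j \from A \emb X$
for $j_\xi$, with $\xi$ exhaustive. Since $j$ is monic,
Lemma~\ref{lemma:lift} gives an action on $A$ by coverings. Applied to the
translates $(x_{gh})_g$ of a cone, it also shows that $j$ is bijective on
cones. Dually, there is an equivariant covering $k \from X \cov B$, bijective
on cocones, with $S$ acting on $B$ by embeddings.

Apply the construction of $k$ to $A$ in place of $X$, with the same sequence,
giving $c \from A \cov A'$. Then $S$ acts on $A'$ by embeddings, and also by
coverings since it does so on $A$. So the action on $A'$ is invertible, and
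$c$ is the coprojection at $1$ of a colimit for $A$. For each $s \in S$, the
map $j$ induces an embedding of the image of $s$ on $A$ into its image on
$X$. So by~\axIIIs, $kj$ is $c$ followed by an embedding. Dually, $kj$ is a
covering followed by an embedding $m'$ that is the projection at $1$ of a
limit for $B$. Hence $kj = m'\phi c$ for some isomorphism $\phi$. As in
Proposition~\ref{propn:cts}, the canonical map for $X$ is the composite of
the canonical map for $A$, the isomorphism $\phi$ and the canonical map for
$B$. All three are invertible.
\end{proof}

\begin{examples}
\label{egs:sharp}
\begin{enumerate}
\item
A finite monoid $S$ has duality in every category of finite type if and only
if it is reversible. For suppose that $aS \cap bS = \emptyset$, and let $S$
act on itself in $\FinSet$ by left multiplication. Duality would give a
nonempty subset on which $S$ acts bijectively, and this would lie in $aS \cap
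bS$. If instead $Sa \cap Sb = \emptyset$, argue in $\FinSet^{\op}$.

\item
Half of reversibility is not enough, even for cancellative monoids. The maps
$x \mapsto 2^n x + m$ on $\Z$ ($n \in \N$, $m \in \Z$) form a monoid in which
$Sa \cap Sb \neq \emptyset$ for all $a, b$. Its action on $\Z/2\Z$ includes
both constant maps, so does not have duality in $\FinSet$.

\item
Some infinite monoids have duality without being reversible. In $S = \langle
a, a', b, b' \mid a'a = b'b = 1 \rangle$, we have $aS \cap bS = \emptyset$.
But in a category of finite type, split monic endomorphisms are invertible,
so every action of $S$ is invertible.
\end{enumerate}
\end{examples}

\section{Further examples}
\label{sec:other}

The last two examples show that Theorem~\ref{thm:main} goes beyond finite
type in both of the ways claimed. In the first, the Dedekind finiteness
axioms hold and continuity fails.

\begin{example}
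Let $R$ be the ring of eventually constant sequences $\N \to \Q$. Its maximal
ideals are the kernels $\mm_n$ of the evaluations and the ideal $\mm_\infty$
of eventually zero sequences, and each localization at a maximal ideal is
$\Q$. Let $\C$ be the category of $R$-modules for which all these
localizations are finite-dimensional. Localization is exact and detects
isomorphisms, so $\C$ is finitary and satisfies \axI\ and \axIs. By
Theorem~\ref{thm:main}, it has eventual image duality.

This does not follow from~\cite{CLS}. The module $\bigoplus_n (R/\mm_n)^n$
belongs to $\C$, and the sum of the nilpotent Jordan blocks of size $n$ is an
endomorphism of it with no Drazin inverse, since the kernels of its powers do
not stabilize.

Nor does it follow from Leinster's theorem, whatever factorization system is
used. Indeed, \emph{$\C$ is not a full subcategory of any category of finite
type}. To see this, let the commutative monoid $(\N, \max)$ act on $R$, with
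$n$ acting as multiplication by the indicator function $e_n$ of $[n,
\infty)$. If $\C$ were such a subcategory, Theorem~\ref{thm:monoid} would
give maps $j$ and $k$ as in Lemma~\ref{lemma:recog}, with $kj = 1$. Then $e =
jk$ is a module endomorphism of $R$. An invertible idempotent is an identity,
so $e_n e = e$ for all $n$, which forces $e = 0$. But the quotient map $y
\from R \to R/\mm_\infty$ satisfies $ye_n = y$ for all $n$. So it is a
cocone, giving $y = ye = 0$, a contradiction.

The same argument shows that Theorem~\ref{thm:monoid} fails for finitary
systems satisfying only \axI\ and \axIs.
\end{example}

In the second example, it is Dedekind finiteness that fails. Finitely
generated modules over a Noetherian ring always form a finitary category, and
for commutative rings we can say exactly when it has duality. Recall that a
local ring is Henselian if and only if every finite commutative algebra over
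it is a product of local rings (\cite{Rayn}, Chapter~I).

\begin{propn}
Let $R$ be a commutative Noetherian ring. The category of finitely generated
$R$-modules has eventual image duality if and only if $R$ is a finite product
of Henselian local rings.
\end{propn}

\begin{proof}
For `if', we may assume that $R$ is local, with maximal ideal $\mm$. An
endomorphism $f$ of a finitely generated module $X$ satisfies a monic
polynomial. By Hensel's lemma, this is a product $P_0 P_1$ of comaximal monic
polynomials, with $P_0 \equiv t^d \pmod{\mm}$ and $P_1(0)$ a unit. So $X = N
\oplus U$, where $N = \ker P_0(f)$ and $U = \ker P_1(f)$. Here $f$ is
invertible on $U$ and $f^d N \subseteq \mm N$. Each component of a cone on
$f|_N$ has image in $\bigcap_r \mm^r N$, and each component of a cocone with
vertex $W$ has image in $\bigcap_r \mm^r W$. Both are zero by Krull's
intersection theorem, so $f$ has eventual image $U$.

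For `only if', let $R'$ be a finite commutative $R$-algebra, let $a \in R'$,
and view $a$ as an endomorphism of $R'$. The idempotent $\iota_a\pi_a$
commutes with every endomorphism that commutes with $a$ (\cite{Lein},
Lemma~2.9), so it is multiplication by an idempotent $e \in R'$. Let
$\mathfrak{n}$ be a maximal ideal of $R'$. If $a \in \mathfrak{n}$ then $e
\in \mathfrak{n}$, since $a$ is invertible on $eR'$. If $a \notin
\mathfrak{n}$ then $R' \to R'/\mathfrak{n}$ factors through $\pi_a$, so $e
\notin \mathfrak{n}$. Hence distinct maximal ideals of $R'$ are separated by
idempotents. Being Noetherian, $R'$ is a finite product of rings with no
nontrivial idempotents, and each of these must be local. So $R$ is a finite
product of local rings, each of which is Henselian.
\end{proof}

\begin{example}
Finitely generated modules over the $p$-adic integers $\Z_p$ have eventual
image duality. Their surjections and injections form a system that is both
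finitary and continuous: \axIII\ holds by compactness, and chains of
surjections stabilize. But multiplication by $p$ on $\Z_p$ violates~\axI. So
in both cases of Theorem~\ref{thm:main}, condition~(ii) is strictly weaker
than Dedekind finiteness.
\end{example}

\end{document}
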